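# The semialgebraic zonoid problem and the decidability of geometry with volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels asked whether an algorithm can decide if a semialgebraic convex body is a zonoid. For real input we show that the answer is no, already in $\mathbb R^3$. In particular, zonoid loci need not be semialgebraic, which settles a question of Lerario and Mathis. For rational input we show that the problem is Turing equivalent to the first-order theory of the real field with all semialgebraic volume functions. An algorithm would therefore solve Tarski's exponential function problem and decide equality of periods. Conversely, we give an algorithm for this whole theory, and so for zonoids, whose termination follows from André's generalized period conjecture.

## 1. Introduction

A *zonoid* is a Hausdorff limit of Minkowski sums of segments. The problem of recognizing zonoids goes back to Blaschke and Bolker [Bo]. Weil [We] showed that it has no local solution. Sturmfels asked whether it has an algorithmic solution for semialgebraic bodies (see [LM]). This semialgebraic zonoid problem motivated the study of discotopes by Gesmundo and Meroni [GM], who note that it is open even in $\mathbb R^3$.

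The best general result I know is due to Lerario and Mathis [LM]: in a globally subanalytic family of convex bodies, the set of zonoids is log-analytic. They leave open whether
$$\mathscr Z_{d,D}=\{p\in\mathbb R[x_1,\dots,x_d]_{\le D}:\ \{p\ge0\}\text{ is a zonoid}\}$$
is semialgebraic, and whether there is a decision algorithm.

Let **ZON** be the following problem. The input is a formula in the language of ordered rings defining a nonempty compact convex set $K\subset\mathbb R^d$, with $d$ arbitrary. The question is whether $K$ is a zonoid.

Let $\mathbb R_{\rm vol}$ be the real ordered field expanded by the functions
$$V_\varphi(x)=\operatorname{vol}\{y\in[0,1]^m:\varphi(x,y)\},$$
one for each ordered-ring formula $\varphi$. By truncating, rescaling and taking limits, one effectively defines in $\mathbb R_{\rm vol}$ every absolutely convergent parametric integral of a $\mathbb Q$-semialgebraic function. Thus $\mathbb R_{\rm vol}$ defines $\log$, $\exp$, and every real period in the sense of Kontsevich and Zagier [KZ].

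**Theorem A.** *ZON is Turing equivalent to the first-order theory $\mathrm{Th}(\mathbb R_{\rm vol})$. This remains true if ZON is restricted to origin-symmetric bodies with $C^2$ boundary of positive curvature. In particular, an algorithm for ZON would decide the theory of the real exponential field, and equality of periods.*

We use André's generalized period conjecture [An] in the form given in [BT, Conjecture 1.2].

> **(GPC)** For every Nori motive $M$ over a subfield $k\subset\mathbb C$, one has $\operatorname{trdeg}_{\mathbb Q}k(\text{periods of }M)\ge\dim G_{\rm mot}(M)$.

**Theorem B.** *If (GPC) holds, then $\mathrm{Th}(\mathbb R_{\rm vol})$ and ZON are decidable. The conjecture is used only for termination: every answer the algorithm returns is unconditionally correct.*

**Theorem C.** *Write $t=u_3$ for $u\in S^2$.*

1. *For sufficiently small $\varepsilon>0$ and all $0<p\le1$, $0\le q\le1$, the function*
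$$h_{p,q}=3-t^2+\varepsilon t^4\Big(\frac1{1+p^2t^2}-q\Big)$$
*is the support function of a semialgebraic body in $\mathbb R^3$. This body is a zonoid if and only if $q\ge(\arctan p)/p$.*
2. *Some semialgebraic family in $\mathbb R^3$ has a zonoid locus that is not globally subanalytic. So the logarithms in [LM] are necessary.*
3. *For large $D$, the set $\mathscr Z_{3,D}$ is not a countable union of semialgebraic sets. Hence no Blum–Shub–Smale machine recognizes it.*

Theorems A and C are unconditional. I do not prove unconditional decidability of ZON; by Theorem A, that would solve Tarski's problem.

Theorem B is the analogue, for all semialgebraic integrals, of the Macintyre–Wilkie theorem that Schanuel's conjecture implies decidability of the real exponential field ([MW]; see also [BG]). Unconditionally, equality is known to be decidable for one-dimensional periods [SOW].

Sections 2–3 prove Theorem C and reduce ZON to $\mathrm{Th}(\mathbb R_{\rm vol})$. Section 4 encodes nonnegativity of a period function as an instance of ZON. Sections 5–6 show that such nonnegativity tests decide all of $\mathrm{Th}(\mathbb R_{\rm vol})$. Section 7 proves Theorem B. We freely use Tarski's decision procedure for semialgebraic statements, and "r.e." means recursively enumerable.

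## 2. The cosine transform

For an even function $f$ on $S^{d-1}$ and odd $q\ge1$, put
$$C_qf(u)=\int_{S^{d-1}}|\langle u,v\rangle|^qf(v)\,dv,\qquad C=C_1.$$
The following facts are classical [Sch, Ko]. On spherical harmonics of even degree $k$, the operator $C$ acts by
$$\lambda_k=(-1)^{k/2-1}\pi^{(d-2)/2}\frac{\Gamma((k-1)/2)}{\Gamma((k+d+1)/2)}.$$
It is a topological automorphism of the even smooth functions and of the even distributions. An origin-symmetric compact convex set $K$ is a zonoid exactly when $C^{-1}h_K\ge0$.

Let $d$ be even. Since $-\Delta$ acts by $k(k+d-2)$, comparing eigenvalues gives
$$C^{-1}=\pi^{2-d}2^{-d-2}\,LC,\qquad L=\prod_{j=0}^{d/2}\big((2j-1)(d-1-2j)-\Delta\big).\tag{1}$$

**Proposition 2.1.** *ZON reduces to $\mathrm{Th}(\mathbb R_{\rm vol})$.*

*Proof.* Test $K$ for central symmetry and move its centre to $0$. Add a coordinate if necessary to make $d$ even. For $v\in S^{d-1}$ and $0<s<1$, let $\phi_{v,s}(u)=(\langle u,v\rangle^2-s)_+^{d+3}$ and
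$$Z(v,s)=\iint h_K(w)\,|\langle w,u\rangle|\,(L\phi_{v,s})(u)\,du\,dw.$$
By (1), $Z(v,s)$ is a positive multiple of $\langle C^{-1}h_K,\phi_{v,s}\rangle$. As $s\to1$, the normalized kernels $\phi_{v,s}$ form an approximate identity on even functions. So $K$ is a zonoid if and only if $Z(v,s)\ge0$ for all $v,s$. This is a sentence about $\mathbb R_{\rm vol}$, computable from $K$. ∎

Write $u=(u',u'')\in\mathbb R^a\times\mathbb R^b=\mathbb R^d$, with $a\ge1$ and $b\ge2$. On the sphere, put $h_0=b+|u''|^2$. Dots denote derivatives along unit-speed great circles.

**Lemma 2.2.** *Let $g$ be even in $u'$ and in $u''$ separately. Suppose that $g$ and $\sigma=C^{-1}g$ are $C^2$, with $|g+\ddot g|<N$ and $2\lambda_2|\ddot\sigma|\le N$ on all great circles. Then $Nh_0+g$ is the support function of a body with $C^2$ boundary of positive curvature. This body is a zonoid if and only if $\sigma\ge0$ on the subsphere $v''=0$.*

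*Proof.* On a great circle, $|u''|^2=\alpha+\beta\cos2\theta$ with $|\beta|\le\min(\alpha,\frac12)$. Hence $h_0+\ddot h_0\ge b-1\ge1$, which gives the first assertion.

The function $|v''|^2-b/d$ is a spherical harmonic of degree two, and $\lambda_0=(d+1)\lambda_2$. So $C(|v''|^2)=\lambda_2h_0$, and
$$C^{-1}(Nh_0+g)=N|v''|^2/\lambda_2+\sigma.$$
This proves necessity.

For sufficiency, write $v=(e'\cos\theta,e''\sin\theta)$ with unit vectors $e',e''$ and $0\le\theta\le\pi/2$. The function $\sigma$ is even in $\theta$, and $\theta\le2\sin\theta$. Therefore
$$\sigma(v)\ge\sigma(e',0)-\frac{N\theta^2}{4\lambda_2}\ge\sigma(e',0)-\frac{N|v''|^2}{\lambda_2}.\qquad∎$$

## 3. Proof of Theorem C

Take $u'=u_3=t$ and $b=2$, so that $h_0=3-t^2$. Fix $k\ge2$ such that $C^{-1}$ is bounded from even $C^k$ functions to $C^2$ functions. Put $\Lambda(h)=(C^{-1}h)(e_3)$. Then $\Lambda(h_0)=0$. By Lemma 2.2, every even function $h(t)$ sufficiently $C^k$-close to $h_0$ is a support function, and its body is a zonoid exactly when $\Lambda(h)\ge0$.

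For $T=\operatorname{diag}(1,1,\sqrt{1+\mu})$, a linear change of variables gives
$$\int_{S^2}|\langle u,v\rangle|\,|T^{-1}v|^{-4}dv=2\pi\det T\,|Tu|.$$
Hence $\Lambda(\sqrt{1+\mu t^2})=(1+\mu)^{3/2}/2\pi$. Expanding in $\mu$ gives $\Lambda(t^{2j})=\frac{3}{2\pi(3-2j)}$. By density of polynomials,
$$\Lambda(t^4\varphi)=-\frac3{2\pi}\int_0^1\varphi(t)\,dt\qquad\text{for even }\varphi\in C^k[-1,1].\tag{2}$$
Part 1 follows.

For part 2, use $h_0+\varepsilon t^4\varphi$ with $\varphi=|t|^{2j+1}/(t^2+p)-q$, where $2j-2\ge k$. These $\varphi$ are bounded in $C^k$ for $0<p\le1$ and $0\le q\le1$. By (2), the zonoid locus is
$$q\ge P(p)+\tfrac12(-p)^j\log(1+1/p)$$
for a polynomial $P$, and the right side lies in $(0,1)$. This locus defines the logarithm on $[2,\infty)$, so it is not globally subanalytic.

For part 3, write $z=x_3$. Call a function *invariant* if it depends only on $x_1^2+x_2^2$ and $z^2$. Let $\{f\ge0\}$ be a positively curved body, with $f$ smooth and invariant and $0$ a regular value. Let $x(t)$ be a boundary point whose normal has $u_3=t$, and let $z(t)$ be its height. Then $z(0)=0$, and $z'(t)$ is the meridian radius of curvature, which is positive on $[0,1]$.

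Under a variation $f+s\chi$, the support function has $s$-derivative $\chi/|\nabla f|$ at $x(t)$. For $\chi=z^4/(1+\mu z^2)$, formula (2) shows that $\Lambda$ has derivative $-\frac3{2\pi}I_f(\mu)$, where
$$I_f(\mu)=\int_0^1\frac{(z(t)/t)^4}{|\nabla f(x(t))|}\,\frac{dt}{1+\mu z(t)^2}>0.$$
This function is analytic for $\mu>-z(1)^{-2}$ and diverges logarithmically at the left endpoint. So it is not algebraic.

We next find a polynomial body with $\Lambda=0$. Choose $f$ as above for the body with support function $h_0$. Since $I_f(0)>0$, the bodies defined near it by $f\pm r_0z^4$ have opposite signs of $\Lambda$ for small $r_0>0$. Let these bodies lie in $|x|<R$. Approximate $f$ in $C^{k+1}$ on $|x|\le3R$ by an invariant polynomial, and subtract $(|x|/2R)^{2m}$ with $m$ large. This last term is $C^{k+1}$-small on $|x|\le R$ and dominates on $|x|\ge3R$. Finally, use the intermediate value theorem to add a suitable $rz^4$ with $|r|<r_0$.

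The result is an invariant polynomial $p_0$ whose body $\{p_0\ge0\}$ has support function close to $h_0$ and has $\Lambda=0$. Its leading form is negative definite of degree greater than four.

For small $r,s$ and $0<\mu<1$, consider the polynomials
$$(1+\mu z^2)(p_0+rz^4)+sz^4.$$
Their bodies have support functions depending analytically on $(r,s,\mu)$. By the implicit function theorem, the zonoid locus is $r\le\rho(s,\mu)$, where $\rho$ is analytic and
$$\partial_s\rho(0,\mu)=-I_{p_0}(\mu)/I_{p_0}(0).$$
So $\rho$ is not algebraic.

If this locus were a countable union of semialgebraic sets, their boundaries would cover the graph of $\rho$. Baire's theorem would then make $\rho$ algebraic, a contradiction. A set recognized by a Blum–Shub–Smale machine is such a union, indexed by computation paths. ∎

## 4. Every period inequality is a zonoid condition

A *box* is a product of nondegenerate compact intervals with rational endpoints; we allow $\mathbb R^0$. A function on a box is *$\mathbb Q$-Nash* if it is $\mathbb Q$-semialgebraic and extends analytically to a neighbourhood. We name it by a formula for its holomorphic extension to a complex neighbourhood of rational radius. Validity of such a name is decidable, using the Cauchy–Riemann equations.

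A *period function* on a box $B$ is a function
$$H(x)=\int_{[0,1]^m}h(x,y)\,dy,$$
with $h$ a $\mathbb Q$-Nash function on $B\times[0,1]^m$. Period functions can be approximated effectively. They are effectively closed under sums, products, derivatives, and substitution of $\mathbb Q$-Nash maps. Let **POS** be the problem of deciding whether $H\ge0$ on $B$.

**Proposition 4.1.** *From $H$ one can compute an origin-symmetric $\mathbb Q$-semialgebraic body, with $C^2$ boundary of positive curvature, that is a zonoid if and only if $H\ge0$ on $B$.*

*Proof.* Assume $B=[0,1]^n$. Add dummy variables so that $a=n+1$ is even and $b=n+m$ is a positive multiple of $4$. Put $d=a+b$, $p=b+1$ and $r=d+4$. We construct a semialgebraic $g$ for which $C^{-1}g$ has the sign of $H$ on the subsphere $v''=0$.

*Step 1: a compactly supported integrand.* Let $\beta$ be the polynomial with $\beta(0)=0$, $\beta(1)=1$ and $\beta'(t)$ proportional to $(t(1-t))^{2r+1}$. On $[0,1]^b$ put
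$$f(x,y)=h(x,\beta(y_1),\dots,\beta(y_m))\prod_i\beta'(x_i)\prod_j\beta'(y_j),$$
and extend $f$ by zero. Then $f$ is $C^{2r}$. The function $\Phi(x)=\int f(x,y)\,dy$ equals $H(x)\prod\beta'(x_i)$ on $B$ and vanishes elsewhere.

For $u'=(\bar u,u_0)\in\mathbb R^n\times\mathbb R$, put $\ell=\langle\bar u,x\rangle+u_0$ and
$$G(u')=\int|\ell|^p\Phi(x)\,dx.$$
By central projection, $G=C_p\psi$ on $\mathbb R^a$. Here $\psi$ is continuous and even, vanishes near the equator, and equals $\frac12(1+|x|^2)^{(p+a)/2}\Phi(x)$ in the direction of $(x,1)$. Thus $\psi\ge0$ if and only if $H\ge0$.

*Step 2: a smoother kernel.* Put $\kappa_q=|\ell|\ell^{q-1}$ and
$$A_q=\frac{\bar u\cdot\nabla_x+u_0(q-x\cdot\nabla_x)}{q|u'|^2}.$$
Direct differentiation gives $A_q\kappa_q=\kappa_{q-1}$. With $A_q^*$ the formal adjoint in $x$, define
$$e(u',z)=\kappa_{p+r}\cdot A_{p+r}^*\cdots A_{p+1}^*f,\qquad z=(x,y).$$
This function is semialgebraic and $C^r$ for $u'\ne0$. It is even and homogeneous of degree $p$ in $u'$, and it is supported in $z\in[0,1]^b$. Integration by parts gives $\int e\,dz=G$.

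Now set
$$g(u',u'')=\frac{e(u',u''/|u'|)+e(u',-u''/|u'|)}{2|u'|^b},$$
with $g=0$ when $u'=0$. Then $g$ is $\mathbb Q$-semialgebraic, homogeneous of degree one, and even in $u'$ and in $u''$. It is $C^r$ away from the origin, and
$$\int_{\mathbb R^b}g(u',u'')\,du''=G(u').\tag{3}$$
By (1), $\sigma=C^{-1}g=\pi^{2-d}2^{-d-2}C(Lg)$. Since $C$ commutes with rotations, $\sigma$ is $C^2$. A bound for $|\ddot\sigma|$ can be computed from semialgebraic bounds on the derivatives of $g$.

*Step 3: the density on the subsphere.* Let $\phi$ be a Schwartz function on $\mathbb R^j$ whose Fourier transform is compactly supported away from $0$. For continuous even $\eta$ and odd $q$,
$$\int(C_q\eta)\,\phi=\frac2\pi(-1)^{(q+1)/2}q!\int|\xi|^{-q-j}\,\eta(\xi/|\xi|)\,\hat\phi(\xi)\,d\xi.\tag{4}$$
This standard identity (cf. [Ko]) holds because $|t|^q$ has Fourier transform $2(-1)^{(q+1)/2}q!\,s^{-q-1}$ away from $s=0$.

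Apply (4) to $g=C\sigma$ and the test function $\phi(u')\chi(\delta u'')$, where $\chi(0)=1$ and $\hat\chi\in C_c^\infty$. Letting $\delta\to0$ and using (3) gives
$$\int G\phi=-\frac2\pi(2\pi)^b\int_{\mathbb R^a}|\xi|^{-1-d}\,\sigma(\xi/|\xi|,0)\,\hat\phi(\xi)\,d\xi.$$
Compare this with (4) for $G=C_p\psi$. Since $p+a=d+1$ and $4\mid b$, we obtain
$$\sigma(v',0)=(2\pi)^{-b}p!\,\psi(v').$$
Compute an integer $N$ satisfying the bounds of Lemma 2.2. The body with support function $Nh_0+g$ is as required. ∎

## 5. From identities to a complete theory

### 5.1. Charts

A *chart* consists of a box $B\subset\mathbb R^n$, a rational cube $B'\subset\mathbb R^l$ with centre $w_0$ and radius $r$, and period functions $F=(F_1,\dots,F_l)$ on $B\times B'$. In the maximum norm we require
$$\|I-F_w\|<\tfrac12,\qquad\|F(x,w_0)\|<r/2.$$
By the contraction principle, $M=\{F=0\}$ is the graph of a computable analytic map $\Phi:B\to B'$. Its coordinates are called *implicit functions*, or *implicit constants* if $n=0$.

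Charts form an r.e. set. Every nonsingular solution of a system of period functions lies in arbitrarily small charts, after multiplying the system by a rational matrix. By stacking systems, germs of implicit functions are closed under ring operations, inversion of units, composition, differentiation, and the implicit function theorem.

Let **ID** be the set of pairs consisting of a chart and a period function $G$ on $B\times B'$ with $G|_M=0$. Since $\|F(x,w)\|\ge\frac12\|w-\Phi(x)\|$ and $G$ is Lipschitz,
$$G|_M=0\iff N\textstyle\sum_iF_i^2-G^2\ge0\text{ on }B\times B'\text{ for some }N\in\mathbb N.\tag{5}$$
So ID is r.e. relative to POS.

Let $\mathbb R_{\rm imp}$ be the real ordered field expanded by all implicit functions, each extended by zero outside its box.

**Proposition 5.1.** *If ID is r.e. relative to an oracle, then $\mathrm{Th}(\mathbb R_{\rm imp})$ is decidable relative to that oracle.*

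D. Miller [Mi2] proves a general criterion of this kind by effective resolution of singularities. We give a direct proof based on the elimination method of Denef and van den Dries [DD].

### 5.2. Weierstrass preparation

We use the Artin–Mazur description of algebraic germs.

> **(AM)** A holomorphic germ $f(y)$ algebraic over $k(y)$, where $k\subset\mathbb C$, is a coordinate of a holomorphic solution $w(y)$ of a square polynomial system $P(y,w)=0$ over $k$ with $P_w$ invertible. For real germs and $k=\mathbb R$, the solution is real.

Indeed, the germ lifts to the normalization of $\operatorname{Spec}k[y,f]$. Normal complex varieties are locally analytically irreducible, so the projection to $y$ is étale along this lift.

Let $\mathcal P$ be the sheaf of germs $\int_{[0,1]^m}h(x,y)\,dy$, where $h$ is now Nash with arbitrary real coefficients. Subdivide the cube and treat the coefficients in (AM) as variables. This shows that each such germ is $H(c,x)$ for a period function $H$ and a real tuple $c$.

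The sheaf $\mathcal P$ contains $\log$ and $\arctan$. It is closed under ring operations, derivatives, Nash substitutions, local antiderivatives, and integration over compact intervals. Real and imaginary parts of the holomorphic extension of a germ in $\mathcal P$ again belong to $\mathcal P$. Using rational parametrizations of arcs, we may therefore also integrate these extensions over small circles.

Let $\mathcal W$ consist of the coordinates of solutions of nonsingular systems with equations in $\mathcal P$. Equivalently, its germs are $f(c,x)$ with $f$ implicit and $c$ real.

**Lemma 5.2.** *The local rings of $\mathcal W$ are closed under Weierstrass preparation and division. Every $g(x,y)\in\mathcal W$ at the origin is a finite sum over distinct multi-indices*
$$g=\sum_ia_i(x)\,y^i\,u_i(x,y),\qquad a_i,u_i\in\mathcal W,\quad u_i(0,0)=1.\tag{6}$$

*Proof.* Let $w(x,z)$ solve a nonsingular $\mathcal P$-system $F(x,z,w)=0$, with $w(0)=0$ and $z$ a single variable. Divide $w$ analytically by $P_\lambda(z)=z^p+\lambda_1z^{p-1}+\dots+\lambda_p$, with $\lambda$ near $0$. The remainder $R(z)=\sum_{i<p}r_i(x,\lambda)z^i$ satisfies
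$$\frac1{2\pi i}\oint F(x,z,R(z))\,\frac{z^{p-1-j}}{P_\lambda(z)}\,dz=0\qquad(0\le j<p)$$
on a small circle. This is a $\mathcal P$-system in $(x,\lambda,r)$. At the base point its $r$-Jacobian is block triangular, with diagonal blocks $F_w(0)$. Hence $r_i\in\mathcal W$.

The quotient, evaluated at $z=t$, is the coefficient of $z^p$ in the remainder modulo $(z-t)P_\lambda(z)$. So it also lies in $\mathcal W$. Preparation and division now follow as usual, by solving for $\lambda(x)$ the equations saying that the remainder vanishes. Rückert's argument then shows that the local rings are Noetherian.

For (6), let $a_i(x)$ be the Taylor coefficients of $g$ in $y$. The ideal of $\mathcal W_x[y]$ generated by all $a_iy^i$ is generated by those with $|i|<e$, for some $e$. By homogeneity in $y$, the remaining terms lie in $J=(y)\cdot(a_iy^i:|i|<e)$. Krull's intersection theorem gives $g-\sum_{|i|<e}a_iy^i\in J\mathcal W_{x,y}$, which is (6). ∎

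### 5.3. Proof of Proposition 5.1

Temporarily add a constant symbol for every real number. A *basic function* on a box $B$ is a rational polynomial in $x$, in real constants, and in terms $f(c,\ell(x))$. Here $f$ is implicit, with its arguments in any order. The tuple $c$ lies in the interior of the corresponding factor of the box of $f$, and $\ell$ is a rational affine map sending $B$ into the other factor.

Let $T$ consist of the axioms of real closed fields, the statements that function symbols vanish outside their boxes, and all true *basic axioms*
$$\forall x\in B\ \ g(x)=0,\qquad\qquad\forall x\in B\ \ g(x)>0,$$
with $g$ basic.

*Step 1: $T$ is complete.* The theory contains the diagram of $\mathbb R_{\rm imp}$. It therefore suffices to eliminate quantifiers in $T$ after adding a symbol for division.

Unnest terms, split into cases according to the boxes involved, and replace large variables by their reciprocals. This reduces us to formulas $\exists y\in J\ \theta(x,y)$ for $x\in I$. Here $I,J$ are boxes, and $\theta$ is a Boolean combination of sign conditions on basic functions $g_j$ on $I\times J$. We induct on $m=\dim J$.

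By compactness we may work near one real point, written as the origin. Apply (6):
$$g_j=\sum_ia_{ji}(x)y^iu_{ji}.$$
For each $j$, split into cases. If all $a_{ji}(x)$ vanish, then $g_j=0$. Otherwise let $a_{j,i(j)}(x)$ have the largest absolute value. Introduce free variables $v_{ji}\in[-1,1]$ for the ratios $a_{ji}/a_{j,i(j)}$, with $v_{j,i(j)}=1$. We may then replace $g_j$ by
$$\tilde g_j(x,v,y)=\sum_iv_{ji}y^iu_{ji},$$
keeping track of the sign of $a_{j,i(j)}(x)$.

For each real $v_0$, the germs $\tilde g_j(0,v_0,\cdot)$ are nonzero, because their terms of lowest degree cannot cancel. After a rational linear change of $y$, Lemma 5.2 writes each $\tilde g_j$ near $(0,v_0,0)$ as a unit times a polynomial in $y_m$. Finitely many of these neighbourhoods cover all $v_0$, so we may use a common neighbourhood in $(x,y)$.

The identities used, and the signs of the units, are basic axioms on small boxes. The variable $y_m$ now occurs only polynomially, and Tarski's theorem eliminates it. Induction eliminates the other $y_i$, and we substitute the ratios for $v$.

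*Step 2: real constants can be replaced by implicit constants.* By Step 1, a true sentence in the original language follows from finitely many axioms of $T$. Let $c$ be the tuple of real constants in these axioms.

Choose as many implicit germs at $c$ as possible that vanish at $c$ and have independent differentials. After ordering the coordinates, their common zero set is the graph $Y$ of an implicit map $\Psi$ over a small box.

Every implicit germ $g$ vanishing at $c$ vanishes on $Y$ near $c$. Indeed, by maximality the first derivatives of $g(s,\Psi(s))$ vanish at the base point. These derivatives are again implicit germs, so by induction all derivatives vanish there.

Apply this to each of our basic identities, for each rational $x\in B$. The resulting functions of $c$ are analytic on a common neighbourhood. Taking $Y$ connected and small, all the identities therefore persist when $c$ is replaced by any $c'\in Y$. The strict inequalities persist for $c'$ near $c$. Choose $c'=(s',\Psi(s'))$ with $s'$ rational. Its coordinates are implicit constants, and we substitute them in the proof.

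*Step 3: enumeration.* The true basic axioms with implicit constants are r.e. relative to the oracle. Strict inequalities are verified by approximation. An identity need only be verified on a small sub-box, by analyticity. There we stack the systems defining its constants and functions and search for a chart of the stacked system. This turns the identity into an instance of ID.

Thus $\mathrm{Th}(\mathbb R_{\rm imp})$ is r.e. relative to the oracle. Being complete, it is decidable relative to the oracle. ∎

## 6. Volumes and the proof of Theorem A

We must still handle singularities of volume functions. The next lemma adapts the integration method of Lion–Rolin, Cluckers–Miller and Kaiser [LR, CM, Ka]. What matters here is that the analytic ingredients stay in $\mathcal P$.

For semialgebraic $X$, let $\mathcal C(X)$ be the algebra generated by:

- semialgebraic functions;
- logarithms of positive semialgebraic functions;
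- functions $Q\circ\phi$, where $\phi$ is a bounded semialgebraic map and $Q$ is a section of $\mathcal P$ near $\overline{\phi(X)}$.

Membership can be checked on a finite semialgebraic partition. All these functions are definable, with parameters, in $(\mathbb R_{\rm imp},\exp)$.

**Lemma 6.1.** *If $f\in\mathcal C(X\times[0,1])$ is bounded, then $\int_0^1f(x,y)\,dy\in\mathcal C(X)$.*

*Proof.* We use the Lion–Rolin preparation theorem for the Weierstrass system of Nash functions [Mi1], in the following form. Given finitely many semialgebraic functions on $X\times[0,1]$, there is a finite semialgebraic partition into graphs and bands. On each band, a substitution $y=\theta(x)\pm\beta(x)\tau^p$ makes the fibres $\alpha(x)<\tau<1$, where $\alpha\equiv0$ or $\alpha>0$ throughout. Each given function then has the form
$$c(x)\,\tau^k\,U(\psi(x),z,w),\qquad z=\alpha(x)/\tau,\quad w=\tau,\quad k\in\mathbb Z.$$
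The functions of $x$ are semialgebraic and $\psi$ is bounded. The function $U$ is positive and Nash near the compact closure $\Omega$ of the image of $(\psi,z,w)$.

Graphs contribute nothing to the integral. On a band, if $c\tau^k$ is bounded, it is a bounded semialgebraic function of $x$ times a nonnegative power of $w$ or $z$. We add this bounded function to $\psi$. Preparing all semialgebraic ingredients of $f$ therefore writes $f\,dy$ as a finite sum of terms
$$c(x)\,\tau^k(\log\tau)^s\,Q(\psi,z,w)\,\frac{d\tau}\tau,$$
with $c\in\mathcal C$ and $Q\in\mathcal P$ near $\Omega$. We find a primitive near each point $(\psi_0,z_0,w_0)\in\Omega$.

First we remove $\tau^k$. If $k\ge0$ or $w_0\neq0$, absorb it into $Q$. If $k<0$ and $\alpha>0$, use $\tau^k=\alpha^kz^{-k}$. In the remaining case $z\equiv0$ and $w_0=0$. Taylor's formula with integral remainder then splits off finitely many terms $c(x)\tau^j(\log\tau)^s\,d\tau/\tau$ with $j<0$, which have elementary primitives. So assume $k=0$.

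The derivation $\tau\partial_\tau$ acts as $E=w\partial_w-z\partial_z$. Locally we can write
$$Q=Q_0+EQ_1,\qquad EQ_0=0,\qquad Q_0,Q_1\in\mathcal P.$$
If $(z_0,w_0)\ne0$, take $Q_0=0$ and integrate in the coordinates $(zw,w)$ or $(zw,z)$. If $(z_0,w_0)=0$, take the real parts of
$$Q_0=\frac1{2\pi}\int_0^{2\pi}Q(\psi,e^{-it}z,e^{it}w)\,dt,\qquad Q_1=\frac i{2\pi}\int_0^{2\pi}t\,Q(\psi,e^{-it}z,e^{it}w)\,dt.$$
The decomposition follows by integration by parts in $t$. Both functions lie in $\mathcal P$ by Section 5.2.

Now
$$Q\log^s\tau=\tau\partial_\tau\Big(Q_0\frac{\log^{s+1}\tau}{s+1}+Q_1\log^s\tau\Big)-sQ_1\log^{s-1}\tau.$$
Induction on $s$ gives the local primitive.

Cover $\Omega$ by finitely many closed boxes on which these primitives exist, and subdivide the band accordingly. The integral is a sum of differences of boundary values of primitives of $f\,dy$. At a positive semialgebraic endpoint, substitution gives an element of $\mathcal C$. At an endpoint $\tau=0$, the primitive is a finite sum
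$$\sum_{j\le0,\ s\ge0}c_{js}(x)\tau^j\log^s\tau+o(1),\qquad c_{js}\in\mathcal C.$$
Since $f$ is bounded, the limit exists, and so it equals $c_{00}(x)$. ∎

**Proposition 6.2.** *$\mathrm{Th}(\mathbb R_{\rm vol})$ is decidable relative to $\mathrm{Th}(\mathbb R_{\rm imp})$.*

*Proof.* As a reduct of $\mathbb R_{\rm an}$, the structure $\mathbb R_{\rm imp}$ is o-minimal and polynomially bounded, with field of exponents $\mathbb Q$. It defines $\exp|_{[0,1]}$ without parameters.

For such structures, van den Dries and Speissegger [DS, Theorem B] show that the theory with full exponentiation is axiomatized by the original theory and Ressayre's axioms. These say that $\exp$ is an increasing isomorphism from the additive group onto the positive multiplicative group, extends the restricted exponential, and satisfies $\exp x>x^n$ for $x>n^2$. So $\mathrm{Th}(\mathbb R_{\rm imp},\exp)$ is decidable relative to $\mathrm{Th}(\mathbb R_{\rm imp})$.

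It remains to compute a definition of $V_\varphi$ in $(\mathbb R_{\rm imp},\exp)$. Suppose we have a parameter-free definition of a bounded $f\in\mathcal C$. Applying Lemma 6.1 to $f\cdot1_{y<t}$ shows that $F(x,t)=\int_0^tf(x,y)\,dy$ lies in $\mathcal C$, so it is definable with parameters.

By o-minimality, $F$ is the only definable function that is continuous in $t$, vanishes at $t=0$, and has $t$-derivative $f$ on a dense set for each $x$. This characterization is first-order. We can therefore quantify away the parameters, and find a parameter-free definition of $F$ by searching through formulas. Starting from the indicator function of $\varphi$ and repeating $m$ times gives $V_\varphi$. ∎

*Proof of Theorem A.* Propositions 2.1, 6.2, 5.1 (with (5)) and 4.1 give
$$\mathrm{ZON}\le_T\mathrm{Th}(\mathbb R_{\rm vol})\le_T\mathrm{Th}(\mathbb R_{\rm imp})\le_T\mathrm{POS}\le_T\mathrm{ZON}.$$
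The last reduction uses only bodies of the stated regularity. ∎

## 7. Proof of Theorem B

By Propositions 2.1, 5.1 and 6.2, it suffices to show that ID is r.e. Let $\mathrm{ID}_0$ be the part of ID with $n=0$, so that $M$ is a point.

### 7.1. From functions to numbers

**Lemma 7.1.** *For a period function $H$ and a variable $x_i$, one can compute a nonzero operator in $\mathbb Q[x]\langle\partial_{x_i}\rangle$ annihilating $H$.*

*Proof.* This is creative telescoping [Ze]. The algebraic integrand $h$ is holonomic. Hence there are a nonzero operator $D$ of the stated form and differential operators $D_j$ with coefficients in $\mathbb Q[x,y]$ such that $Dh=\sum_j\partial_{y_j}D_jh$. Such an identity is semialgebraic, so it can be found by search. It expresses $DH$ as a period function with one fewer integration variable. Induct. ∎

**Lemma 7.2.** *If $\mathrm{ID}_0$ is r.e., then so is ID.*

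*Proof.* Let $(F,G)$ be an instance, with $M=\{F=0\}$ of dimension $n$. First suppose that no nonzero rational polynomial vanishes on $M$.

Apply Lemma 7.1 to $G$ and all $F_i$, in every ambient variable. Let $q$ be the product of the leading coefficients. Find numerically a point $\xi\in M$, lying over a rational point of $B$, with $q(\xi)\ne0$.

The coordinates, $1/q$, $1/\det F_w$, and finitely many derivatives of $F$ and $G$ generate a ring closed under differentiation, with explicit formulas. In particular, it is closed under the tangent vector fields
$$\partial_{x_i}-(F_w^{-1}F_{x_i})\cdot\partial_w.$$
Lift these to derivations of a polynomial ring over $\mathbb Q$ with one variable for each generator. Using Gröbner bases, compute the smallest ideal stable under these derivations and containing the variable for $G$. The computation terminates by Noetherianity.

Then $G|_M=0$ exactly when the finitely many generators of this ideal vanish at $\xi$. After clearing denominators, these are instances of $\mathrm{ID}_0$. This test is sound for every $M$; the hypothesis was used only to find $\xi$.

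In general, search for a chart with an $n$-dimensional zero set $M'$, and an injective $\mathbb Q$-Nash map $\nu$ from its ambient box into $B\times B'$. Require that the preceding test certify that $F\circ\nu$ and $G\circ\nu$ vanish on $M'$. Then $\nu(M')$ has interior in $M$, so $G|_M=0$ by analyticity.

Conversely, suppose $G|_M=0$. Let $V$ be the $\mathbb Q$-Zariski closure of $M$. Choose an interior point of $M$ where $V$ is smooth, and parametrize $V(\mathbb R)$ near it as a $\mathbb Q$-Nash graph $\nu$. Suitable components of $F\circ\nu$ define $\nu^{-1}(M)$ nonsingularly, and so give a chart with zero set $M'$. A rational polynomial vanishing on $M'$ vanishes on $M$ by analyticity, hence on $V$, and is therefore zero. So the search succeeds. ∎

### 7.2. Certificates from the period conjecture

For a subfield $k\subset\mathbb C$, let $\mathcal O_k$ consist of the functions in finitely many variables $y_j$ that are holomorphic near the closed unit polydisc and algebraic over $k(y)$. Let $\mathbf P^{\rm eff}(k)$ be its quotient by the span of the Stokes elements
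$$\delta_jg=\partial_jg-g|_{y_j=1}+g|_{y_j=0}.$$
This is a ring under the product $\boxtimes$ of functions in disjoint sets of variables. Integration over the unit cube is a homomorphism to $\mathbb C$. Let $\mathbf P(k)$ be obtained by inverting the standard class with integral $2\pi i$.

We use the following result of Ayoub ([Ay1, §2.3]; see also [Ay2]), combined with the comparison of his motivic Galois group with Nori's ([CG]; see also [HM]).

> $\operatorname{Spec}\mathbf P(k)$ is the torsor of isomorphisms between the de Rham and Betti realizations of motives over $k$, and integration is the point given by the comparison isomorphism.

Consequently, any finite subset of $\mathbf P(k)$ lies in the coordinate ring $A$ of the torsor of a single motive $\mathsf M$. This $k$-algebra is smooth of pure dimension $\dim G_{\rm mot}(\mathsf M)$. Its image in $\mathbb C$ generates the field $k(\text{periods of }\mathsf M)$.

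**Lemma 7.3.** *Let $c\in\mathbb R^e$ have algebraically independent coordinates, and let $k=\mathbb Q(c)$. Each $f\in\mathcal O_k$ extends uniquely to a holomorphic germ $\tilde f(x,y)$ along $\{c\}\times[0,1]^m$ that is algebraic over $\mathbb Q(x,y)$. The map $f\mapsto\int\tilde f\,dy$ induces a ring homomorphism from $\mathbf P(k)$ to the holomorphic germs at $c$.*

*Proof.* For local existence, apply (AM), replace $c$ by $x$ in the coefficients, and use the implicit function theorem.

A nonzero difference of two extensions would satisfy a polynomial equation over $\mathbb Q[x,y]$ with nonzero constant term $a_0(x,y)$. Restricting to $x=c$ would give $a_0(c,y)\equiv0$, contradicting algebraic independence. So the local extensions are unique and glue.

By uniqueness, extension respects sums, products and the operators $\delta_j$. The inverted class maps to a germ with value $2\pi i$ at $c$, hence to a unit. ∎

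**Proposition 7.4.** *(GPC) implies that $\mathrm{ID}_0$ is r.e.*

*Proof.* Let $a\in B'$ be the zero of a chart $F$ with $n=0$, and let $G$ be a period function on $B'$.

A *certificate* consists of a chart $H=(H_1,\dots,H_e)$ on a cube $U\subset\mathbb R^e$ with a single zero $c$, and a $\mathbb Q$-Nash map $\nu:U\to B'$. For each $H_0$ among $G\circ\nu$ and the $F_i\circ\nu$, it also includes an identity
$$s_0\boxtimes h_0-\sum_{i=1}^es_i\boxtimes h_i=\sum_j\delta_jg_j\quad\text{on }U\times[0,1]^m,\qquad\text{with}\quad\int s_0(c,y)\,dy\ne0.\tag{7}$$
The functions $s_i,g_j$ have $\mathbb Q$-Nash real and imaginary parts. Each $h_i$ is the integrand of $H_i$, possibly after subdividing the cube into equal subcubes, rescaling and summing.

Certificates are r.e., since the identity is semialgebraic and the nonvanishing can be verified numerically. They are also sound. Integrating (7) at $x=c$ gives $H_0(c)=0$. Hence $\nu(c)=a$ and $G(a)=0$.

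Now assume (GPC) and $G(a)=0$. Choose a transcendence basis $c=(c_1,\dots,c_e)$ among the coordinates of $a$. Then $a=\nu(c)$ for a $\mathbb Q$-Nash graph parametrization $\nu$ near $c$. The differential of $F\circ\nu$ at $c$ has rank $e$. So suitable rational combinations $H_1,\dots,H_e$ of its components give a chart on arbitrarily small cubes around $c$.

Fix $H_0$ as above, and put $k=\mathbb Q(c)$. After a fine enough subdivision, all $h_i(c,\cdot)$ lie in $\mathcal O_k$. Their classes $\eta_0,\dots,\eta_e$ lie in a smooth algebra $A$ belonging to a motive $\mathsf M$. Let $\mathfrak p\subset A$ be the kernel of integration; it contains every $\eta_i$. The local ring $A_{\mathfrak p}$ is regular. Since $\operatorname{trdeg}_{\mathbb Q}k=e$, (GPC) gives
$$\dim A_{\mathfrak p}=\dim G_{\rm mot}(\mathsf M)-\operatorname{trdeg}_kk(\text{periods of }\mathsf M)\le e.$$

Lemma 7.3 gives a local homomorphism from $A_{\mathfrak p}$ to the holomorphic germs at $c$, sending $\eta_i$ to $H_i$. The differentials of $H_1,\dots,H_e$ at $c$ are independent. Hence $\eta_1,\dots,\eta_e$ are independent in $\mathfrak m/\mathfrak m^2$, where $\mathfrak m=\mathfrak pA_{\mathfrak p}$. By regularity and Nakayama's lemma, they generate $\mathfrak m$. Therefore
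$$s_0\eta_0=\sum_{i=1}^es_i\eta_i$$
for some $s_i\in A$ with $s_0\notin\mathfrak p$.

Multiply by a large power of the inverted class, so that this relation holds in $\mathbf P^{\rm eff}(k)$. Lifting it to $\mathcal O_k$ gives (7) at $x=c$. By Lemma 7.3, the identity extends to $x$ near $c$, with all functions algebraic over $\mathbb Q(x,y)$. Taking $U$ small enough gives a certificate. ∎

Proposition 7.4 and Lemma 7.2 show that ID is r.e. under (GPC). Every certificate and deduction used in the resulting decision procedure is unconditionally sound. This proves Theorem B. ∎
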